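\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\newcommand{\om}{\omega}
\newcommand{\De}{\mathcal{D}_e}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\cmp}[1]{{#1}^{\mathsf{c}}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\rel}[2]{\rightarrow^{#1}_{#2}}
\newcommand{\nrel}[2]{\nrightarrow^{#1}_{#2}}

\title[The two-quantifier theory of the enumeration degrees]{Specialization orders and the two-quantifier theory of the enumeration degrees}
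\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\forall\exists$-theory of the upper semilattice of enumeration degrees is undecidable. For the Turing degrees this fragment is decidable, by a theorem of Jockusch and Slaman. The difference comes from points of spaces that are not $T_1$. Universal formulas about their degrees can express that one specialization order is covered by finitely many others, and this suffices to encode the domino problem. We also give an explicit definition of the skip operator, and hence of the degrees of points in computably $G_\delta$ spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Context}

Enumeration reducibility, due to Friedberg and Rogers \cite{FR}, compares sets of natural numbers by the positive information they carry. Its degrees form an upper semilattice $\De$ that contains a copy of the Turing degrees. Following Miller \cite{Mil} and Kihara--Pauly \cite{KP}, Kihara, Ng and Pauly \cite{KNP} classified enumeration degrees by the second-countable spaces in which they occur as degrees of points. The Turing degrees belong to Cantor space, the semirecursive degrees to the real line with the lower topology, and the cototal degrees to the computably $G_\delta$ spaces.

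Part of this topology is visible in the first-order theory of $\De$. The pairs introduced by Kalimullin \cite{Kal}, of which the two Dedekind cuts of a real are the basic example, lead to definitions of the jump \cite{Kal,GS}, of the total degrees \cite{CGLMS}, and of the degrees of points in computable metric spaces \cite{AIMS,GKMS}. Here we show that non-metrizable topology also determines how early the theory becomes undecidable.

For the Turing degrees, the $\forall\exists$-theory of the partial order is decidable (Lerman and Shore; see \cite{Ler}), and Jockusch and Slaman \cite{JS} proved that it stays decidable when the join is added to the language. For $\De$, the full theory is as complicated as second-order arithmetic \cite{SW}. Lempp, Slaman and Soskova \cite{LSS} showed that three quantifier blocks already give undecidability. They also decided the extension of embeddings problem for partial orders, which is a part of the $\forall\exists$-theory. The two-quantifier level as a whole was left open; see \cite{JG} for further work on it.

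\subsection{Summary}

We settle the two-quantifier problem in the language of upper semilattices.
\begin{itemize}
\item The $\forall\exists$-theory of $(\De,\leq,\vee)$ is undecidable, even for sentences with only two existentially quantified variables (Theorem \ref{thm:main}).
\item The same holds in every ideal closed under the jump, for example in the arithmetical enumeration degrees (Corollary \ref{cor:ideal}).
\end{itemize}
The number of quantifier blocks is optimal. Every finite upper semilattice embeds into the Turing degrees, so the existential theory is decidable. Our sentences need the join, and the $\forall\exists$-theory of the bare partial order $(\De,\leq)$ is not settled here.

Undecidability at two quantifiers is known for the Turing degrees with join and jump \cite{SS}, and for the c.e.\ degrees with join and a total extension of the meet \cite{MNS}. In those languages finitely many degrees can generate an infinite set. Under the join alone they cannot. Accordingly, the grid in our coding is not made of degrees. It is made of finite approximations to points.

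Our second result concerns the skip $\dg{a}^\diamond$ of Andrews et al.\ \cite{AGK}, who asked whether the skip and the cototal degrees are definable.
\begin{itemize}
\item The relation $\dg{a}^\diamond\leq\dg{y}$ is defined by an explicit $\forall\exists$-formula about two Kalimullin pairs (Theorem \ref{thm:skip}).
\item This gives an explicit order-theoretic description of the degrees of points in computably $G_\delta$ spaces (Corollary \ref{cor:cototal}).
\end{itemize}
That \emph{some} definition exists follows from the recent preprint \cite{OAI} on the rigidity of the Turing degrees, combined with \cite{CGLMS,Sos}, through coded models of second-order arithmetic. What we add is a short formula with a direct proof that does not use rigidity.

Several ideas are borrowed. Lemma \ref{lem:K} extends Kalimullin's characterization of his pairs to longer tuples. Theorem \ref{thm:realize} adapts the method of lattice tables and generic sequences \cite{Ler,GM}, with partial orders in place of equivalence relations. Tilings have been used before to prove undecidability for labelled pairs of points, notably in relation algebra \cite{HH} and two-variable logic \cite{GOR}.

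\subsection{Structure of the article}

Sections \ref{sec:theory} and \ref{sec:further} contain definitions, statements and explanations. The proofs follow in Sections \ref{sec:proofs1} and \ref{sec:proofs2}, where each result is restated and receives its number.

\section{Preliminaries}

\subsection{Notations}

The complement of a set $A$ is $\cmp{A}$. Finite objects are identified with their codes. For a string $\sigma$ we write $|\sigma|$ for its length and $\sigma\prec x$ if it is an initial segment of $x$. Transitive closures are not taken to be reflexive, so a path has at least one step.

\subsection{General topology}

As in \cite{KNP}, a \emph{represented cb$_0$ space} is a $T_0$ space with an enumerated subbasis $(U_e)_{e\in\om}$. The degree of a point $x$ is the enumeration degree of ${\rm Nbase}(x)=\{e:x\in U_e\}$. The \emph{specialization order} is given by ${\rm Nbase}(x)\subseteq{\rm Nbase}(y)$. It is equality exactly when the space is $T_1$.

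\subsection{Computability theory}

An \emph{enumeration operator} is a c.e.\ set $\Gamma$ of axioms $(n,D)$ with $D$ finite. It acts by $\Gamma(A)=\{n:(\exists D\subseteq A)\ (n,D)\in\Gamma\}$, and $B\leq_eA$ means that $B=\Gamma(A)$ for some $\Gamma$. The join $\vee$ of $\De$ is induced by $\oplus$.

Let $(\Gamma_e)_{e\in\om}$ list the operators and put $K_A=\{\langle e,n\rangle:n\in\Gamma_e(A)\}$. Then $K_A\equiv_eA$. The \emph{skip} of $A$ is $A^\diamond=\cmp{(K_A)}$, and the \emph{jump} is $A\oplus A^\diamond$. If $B\leq_eA$ then $\cmp{B}\leq_eA^\diamond$. A degree is \emph{cototal} if it contains a set $A\leq_e\cmp{A}$.

We use two standard properties of Cohen genericity in $M^\om$, where $M$ is $\om$ or a finite set.

\begin{fact}\label{fact:generic}
Let $x$ be $2$-generic relative to $D$. Then so is every sequence that differs from $x$ in finitely many places. If $x$ lies in a $\Pi^0_2(D)$ set $S$, then there is $\sigma\prec x$ such that $S$ contains every $y\succ\sigma$ that is $2$-generic relative to $D$.
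\end{fact}

\subsection{Tilings}

A \emph{tile set} is a finite nonempty set $\Theta$ with two relations $H,V\subseteq\Theta^2$. A \emph{tiling} of $\om^2$, or of a square $\{0,\dots,n\}^2$, is a map $f$ into $\Theta$ such that $(f(i,j),f(i+1,j))\in H$ and $(f(i,j),f(i,j+1))\in V$ wherever these are defined. By K\"onig's lemma, if $\Theta$ tiles every square then it has an arithmetical tiling of $\om^2$.

\begin{fact}[Berger \cite{Ber}]\label{fact:berger}
It is undecidable whether a given tile set tiles $\om^2$.
\end{fact}

\section{The two-quantifier theory}\label{sec:theory}

\subsection{Definitions and overview}

For $\ell\geq1$, let $\K(\dg{z};\dg{b}_1,\dots,\dg{b}_\ell)$ be the universal formula
\[
(\forall\dg{x})(\forall\dg{y})\ \Big[\Big(\dg{z}\leq\dg{x}\ \&\ \bigwedge_{j=1}^{\ell}\dg{y}\leq\dg{b}_j\vee\dg{x}\Big)\rightarrow\dg{y}\leq\dg{x}\Big].
\]
For $\ell=1$ it says $\dg{b}_1\leq\dg{z}$. For $\ell=2$ it says that $\dg{b}_1,\dg{b}_2$ form a Kalimullin pair over $\dg{z}$.

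\begin{lemma*}[Lemma \ref{lem:K}]
Let $Z\in\dg{z}$, and let $B_j\in\dg{b}_j$ be nonempty. Then $\K(\dg{z};\dg{b}_1,\dots,\dg{b}_\ell)$ holds if and only if some set $W\leq_eZ$ of $\ell$-tuples contains $\prod_jB_j$ and is disjoint from $\prod_j\cmp{B_j}$.
\end{lemma*}

The lemma has a topological reading. Suppose that one operator $\Gamma$ produces the set $W$ for both $(Z,B_1,\dots,B_\ell)$ and $(Z',B'_1,\dots,B'_\ell)$. If $Z\subseteq Z'$, then $\prod_jB_j\subseteq\Gamma(Z')$, which forces $B_j\subseteq B'_j$ for some $j$. So the specialization order for $\dg{z}$ is covered by those for the $\dg{b}_j$. In the same spirit, a join of degrees corresponds to an intersection of orders, and a meet to the transitive closure of a union. The next definition sets up this dictionary.

\begin{definition}
A \emph{system} consists of a finite set $P$ of symbols and the following tuples of symbols: finitely many \emph{covering rules} $(a,a';b_1,\dots,b_\ell)$ with $\ell\geq1$, finitely many \emph{path rules} $(c;a,b)$, and one \emph{goal} $(a_0,a_1)$.

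A \emph{solution} is a family $(\dg{d}_a)_{a\in P}$ of enumeration degrees such that
\begin{enumerate}
\item[(S1)] $\K(\dg{d}_a\vee\dg{d}_{a'};\dg{d}_{b_1},\dots,\dg{d}_{b_\ell})$ holds for each covering rule;
\item[(S2)] every common lower bound of $\dg{d}_a$ and $\dg{d}_b$ is below $\dg{d}_c$, for each path rule;
\item[(S3)] $\dg{d}_{a_1}\not\leq\dg{d}_{a_0}$.
\end{enumerate}
An \emph{order model} is a family $(R_a)_{a\in P}$ of reflexive partial orders on a countable set $M$ such that
\begin{enumerate}
\item[(O1)] $R_a\cap R_{a'}\subseteq R_{b_1}\cup\dots\cup R_{b_\ell}$ for each covering rule;
\item[(O2)] $R_c$ lies in the transitive closure of $R_a\cup R_b$, for each path rule;
\item[(O3)] $R_{a_0}\not\subseteq R_{a_1}$.
\end{enumerate}
\end{definition}

The existence of a solution is an $\exists\forall$-sentence in the language $\{\leq,\vee\}$ with two universally quantified variables.

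\subsection{Degrees of points: lexicographic topology}\label{sec:lex}

Let $R_a$ be a partial order on $M$. For sequences $\sigma,\tau$ over $M$ of the same finite or infinite length, write $\sigma\leq_a\tau$ if $\sigma=\tau$, or if $(\sigma(i),\tau(i))\in R_a$ at the first place $i$ where they differ. This relation is transitive because $R_a$ is transitive and antisymmetric. It is preserved by taking initial segments.

Give $M^\om$ the topology generated by the sets $\{x:\tau\leq_ax\upto|\tau|\}$ for $\tau\in M^{<\om}$. This is a represented cb$_0$ space whose specialization order is $\leq_a$. The set ${\rm Nbase}(x)$ in this space is
\[
N_a(x)=\{\tau\in M^{<\om}:\tau\leq_ax\upto|\tau|\}.
\]
For a finite string $\rho$ we define $N_a(\rho)$ in the same way, allowing only $|\tau|\leq|\rho|$.

\begin{example}
Equality on $\om$ gives Baire space. The usual order on $\{0,1\}$ gives Cantor space with a lower topology, an analogue of the lower reals of \cite{KNP}.
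\end{example}

An order model thus puts finitely many topologies on one set. A generic point has one degree in each of them, and these degrees obey the rules.

\begin{theorem*}[Theorem \ref{thm:realize}]
Every system that has an order model has a solution.
\end{theorem*}

\subsection{From degrees back to orders}

An arbitrary solution need not come from a generic point. It may come from a $\Pi^0_2$ singleton, and then there are no other points with which to compare it. We therefore use finite approximations as points. They satisfy the rules only in a graded form, where each application of a rule costs one level of precision.

\begin{definition}
A \emph{graded model} of a system is a set with binary relations $\rel{k}{a}$, for $k\in\om$ and $a\in P$, such that for all $k$:
\begin{enumerate}
\item[(G0)] $\rel{k}{a}$ is transitive and contains $\rel{k+1}{a}$;
\item[(G1)] for each covering rule, if $p\rel{k+1}{a}q$ and $p\rel{k+1}{a'}q$, then $p\rel{k}{b_j}q$ for some $j$;
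\item[(G2)] for each path rule, if $p\rel{k+1}{c}q$, then some path from $p$ to $q$ has all its steps in $\rel{k}{a}$ or $\rel{k}{b}$;
\item[(G3)] there are $p,q$ with $p\rel{k}{a_0}q$ and $p\nrel{0}{a_1}q$.
\end{enumerate}
\end{definition}

\begin{theorem*}[Theorem \ref{thm:graded}]
Every system that has a solution has a graded model.
\end{theorem*}

\subsection{Undecidability}

We code a tiling by a chain
\[
o<x_0<x_1<\dots<y_1<y_0
\]
in which the pair $(x_i,y_j)$ carries the tile at position $(i,j)$. Path rules supply the points $x_i$ and $y_j$. Covering rules force each pair to carry a tile, and transitivity makes neighboring tiles match. A path rule says nothing about the length of the path or the order of its steps. The extra point $o$ lets us find the point we need on such a path.

\begin{theorem*}[Theorem \ref{thm:tiles}]
From a tile set $\Theta$ one can compute a system $\mathcal{S}_\Theta$ with the following properties. If $\Theta$ tiles $\om^2$, then $\mathcal{S}_\Theta$ has an order model. If $\mathcal{S}_\Theta$ has a graded model, then $\Theta$ tiles $\om^2$.
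\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:main}]
The set of sentences $\forall\dg{d}_1\dots\forall\dg{d}_n\exists\dg{x}\exists\dg{y}\,\psi$, with $\psi$ quantifier-free, that are true in $(\De,\leq,\vee)$ is undecidable.
\end{theorem*}

\section{Further degree theoretic results}\label{sec:further}

\subsection{Jump ideals}

All our constructions are arithmetical, so they can be carried out in much smaller structures.

\begin{cor*}[Corollary \ref{cor:ideal}]
Theorem \ref{thm:main} holds with $\De$ replaced by any nonempty ideal closed under the jump.
\end{cor*}

\subsection{The skip and $G_\delta$-topology}

Write $\K(\dg{b},\dg{c})$ for $\K(\dg{0};\dg{b},\dg{c})$. Ganchev and Soskova \cite{GS} recovered the jump of a nonzero degree $\dg{a}$ by joining $\dg{a}$ with the Kalimullin partners of the nonzero degrees below it. To recover the skip, we first join $\dg{a}$ with one half of an auxiliary pair. When that pair comes from a generic real, the partners reveal the complement of a set one element at a time.

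\begin{theorem*}[Theorem \ref{thm:skip}]
For enumeration degrees $\dg{a}$ and $\dg{y}$, we have $\dg{a}^\diamond\leq\dg{y}$ if and only if, for all $\dg{b},\dg{c},\dg{g},\dg{h}$,
\begin{equation}\tag{$\ast$}
\K(\dg{b},\dg{c})\ \&\ \K(\dg{g},\dg{h})\ \&\ \dg{0}<\dg{b}\leq\dg{a}\vee\dg{g}\ \&\ \dg{h}\not\leq\dg{a}\ \Longrightarrow\ \dg{c}\leq\dg{y}\vee\dg{h}.
\end{equation}
\end{theorem*}

Since $\K$ is universal and $\dg{0}<\dg{b}$ is existential, this is a $\forall\exists$-condition.

\begin{cor*}[Corollary \ref{cor:cototal}]
A degree $\dg{a}$ is the degree of a point in a computably $G_\delta$ cb$_0$ space if and only if $\dg{a}\leq\dg{y}$ for every $\dg{y}$ such that $(\ast)$ holds for all $\dg{b},\dg{c},\dg{g},\dg{h}$.
\end{cor*}

\section{Proofs for Section \ref{sec:theory}}\label{sec:proofs1}

\subsection{Kalimullin tuples}

We will use the following observation twice.
\begin{equation}\label{eq:box}
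\text{If }\textstyle\prod_jD_j\text{ is disjoint from }\prod_j\cmp{E_j}\text{, then }D_j\subseteq E_j\text{ for some }j.
\end{equation}

\begin{lemma}\label{lem:K}
Let $Z\in\dg{z}$, and let $B_j\in\dg{b}_j$ be nonempty. Then $\K(\dg{z};\dg{b}_1,\dots,\dg{b}_\ell)$ holds if and only if some set $W\leq_eZ$ of $\ell$-tuples contains $\prod_jB_j$ and is disjoint from $\prod_j\cmp{B_j}$.
\end{lemma}

\begin{proof}
Suppose that $W$ exists, that $Z\leq_eX$, and that $Y=\Delta_j(B_j\oplus X)$ for each $j$. By \eqref{eq:box}, $n\in Y$ if and only if there are finite sets $D_1,\dots,D_\ell$ with $\prod_jD_j\subseteq W$ and $n\in\Delta_j(D_j\oplus X)$ for all $j$. Hence $Y\leq_eX$.

Now suppose that no such $W$ exists. Call the tuples in $\prod_jB_j$ \emph{positive} and those in $\prod_j\cmp{B_j}$ \emph{negative}. We build $X\subseteq\om\times\om^\ell$ so that each column $X_n=\{\vec m:(n,\vec m)\in X\}$ either contains a positive tuple or contains only negative tuples. Let $Y$ be the set of $n$ for which $X_n$ contains a positive tuple. For each $j$,
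\[
Y=\{n:(\exists\vec m\in X_n)\ m_j\in B_j\}\leq_eB_j\oplus X.
\]
So $\K$ fails if we also arrange $Y\neq\Gamma_e(X\oplus Z)$ for every $e$.

At stage $e$ we have a finite part $F$ of $X$ that satisfies the condition on columns, and a finite set $I$ of frozen columns, to which nothing more will be added. Choose $n\notin I$ whose column in $F$ is empty, and put
\begin{align*}
F[\vec m]&=F\cup\{(n,\vec m)\}\cup\big((\om\setminus(I\cup\{n\}))\times\om^\ell\big),\\
W&=\{\vec m:n\in\Gamma_e(F[\vec m]\oplus Z)\}.
\end{align*}
Since $W\leq_eZ$, one of two cases occurs.

If some positive $\vec m$ is not in $W$, add $(n,\vec m)$ and freeze column $n$. Then $X\subseteq F[\vec m]$, so $n\in Y\setminus\Gamma_e(X\oplus Z)$.

Otherwise some negative $\vec m$ is in $W$. Add $(n,\vec m)$ together with a finite part of $F[\vec m]$ that suffices to enumerate $n$. Add a positive tuple to each column other than $n$ that has just received an element, and freeze column $n$. Then $n\in\Gamma_e(X\oplus Z)\setminus Y$.
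\end{proof}

\subsection{Degrees of points: lexicographic topology}

\begin{theorem}\label{thm:realize}
Every system that has an order model has a solution.
\end{theorem}

\begin{proof}
We may assume that $M$ is $\om$ or finite. Let $D\subseteq\om$ code the orders $R_a$, and put $T=D\oplus\cmp{D}$. In this proof, generic means $2$-generic relative to $D$. Fix a generic $x\in M^\om$, and let $\dg{d}_a$ be the degree of $N_a(x)\oplus T$. Note that $y\leq_ay'$ implies $N_a(y)\subseteq N_a(y')$.

(S1) Given a covering rule, let $W$ be the set of tuples $(\tau_1,\dots,\tau_\ell)$ for which there is $\rho\in N_a(x)\cap N_{a'}(x)$ with $\tau_j\in N_{b_j}(\rho)$ for all $j$. Then $W\leq_eN_a(x)\oplus N_{a'}(x)\oplus T$. Taking $\rho$ to be a long initial segment of $x$ shows that $W$ contains $\prod_jN_{b_j}(x)$. Conversely, let $\rho$ witness that $(\tau_1,\dots,\tau_\ell)\in W$. By (O1) there is $j$ with $\rho\leq_{b_j}x\upto|\rho|$, and then $\tau_j\in N_{b_j}(x)$. Lemma \ref{lem:K} now gives the relation $\K$ for the sets $N_{b_j}(x)$ over $\dg{d}_a\vee\dg{d}_{a'}$. Joining these sets with $T$ does not affect it, because $T$ is below $\dg{d}_a$.

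(S2) Given a path rule, suppose that $Y=\Gamma(N_a(x)\oplus T)=\Delta(N_b(x)\oplus T)$. By Fact \ref{fact:generic} there is $\sigma\prec x$ such that $\Gamma(N_a(y)\oplus T)=\Delta(N_b(y)\oplus T)$ for all generic $y\succ\sigma$. Call this common value $Y(y)$. For generic $y,y'\succ\sigma$, each of $y\leq_ay'$ and $y\leq_by'$ implies $Y(y)\subseteq Y(y')$. We show that
\[
Y=\bigcup\{\Gamma(N_a(\tau)\oplus T):\tau\succeq\sigma\text{ and }\tau\in N_c(x)\},
\]
which gives $Y\leq_eN_c(x)\oplus T$.

Initial segments of $x$ give the inclusion from left to right. For the other inclusion, let $\tau\in N_c(x)$ extend $\sigma$. We may assume that $\tau\not\prec x$. Let $i\geq|\sigma|$ be the first place where $\tau$ and $x$ differ. By (O2) there is a path $\tau(i)=m_0,m_1,\dots,m_r=x(i)$ whose steps lie in $R_a\cup R_b$ and join distinct points. Let $y_0$ be any generic extension of $\tau$. For $1\leq j\leq r$, let $y_j$ be $x$ with its $i$-th entry replaced by $m_j$. All $y_j$ are generic extensions of $\sigma$, each is $\leq_a$ or $\leq_b$ the next, and $y_r=x$. Hence $\Gamma(N_a(\tau)\oplus T)\subseteq Y(y_0)\subseteq Y(x)=Y$.

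(S3) Suppose that $N_{a_1}(x)=\Gamma(N_{a_0}(x)\oplus T)$, and choose $\sigma\prec x$ such that this equation holds for all generic extensions of $\sigma$. By (O3) pick $(m,m')\in R_{a_0}\setminus R_{a_1}$. Then $m\neq m'$. Take generic $y\succ\sigma m$ and $y'\succ\sigma m'$. Since $y\leq_{a_0}y'$, we get $\sigma m\in N_{a_1}(y)\subseteq N_{a_1}(y')$. This means $(m,m')\in R_{a_1}$, a contradiction.
\end{proof}

\subsection{From degrees back to orders}

\begin{theorem}\label{thm:graded}
Every system that has a solution has a graded model.
\end{theorem}

Fix a solution, and choose sets $A_a\in\dg{d}_a$ that contain all odd numbers. Call an operator \emph{finitary} if it maps each finite set to a finite set whose canonical index can be computed from the input. Any reduction to $A_a$ or to $A_a\oplus A_{a'}$ can be made finitary: enumerate at most one axiom per stage, and let the axiom of stage $t$ require in addition that $2t+1\in A_a$.

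A \emph{frame} is a c.e.\ set $\F$ with a computable assignment of finite sets $p^-_a\subseteq p^+_a$ to each $p\in\F$ and $a\in P$, subject to one requirement. Call $p$ \emph{true} if $p^+_a\subseteq A_a$ for all $a$. The requirement is
\begin{equation}\label{eq:cofinal}
\text{for all finite }F_a\subseteq A_a\ (a\in P)\text{, some true }p\text{ has }F_a\subseteq p^-_a\text{ for all }a.
\end{equation}
In a frame, write $p\rightarrow_aq$ if $p^+_a\subseteq q^-_a$. This relation is transitive.

\begin{lemma}\label{lem:refine}
For each frame $\F$ there are a frame $\F'$ and a computable map $\pi\colon\F'\to\F$ such that for all $p,q\in\F'$:
\begin{enumerate}
\item $p^-_a\subseteq\pi(p)^-_a$ and $\pi(p)^+_a\subseteq p^+_a$ for all $a$;
\item for each covering rule, if $p\rightarrow_aq$ and $p\rightarrow_{a'}q$, then $\pi(p)\rightarrow_{b_j}\pi(q)$ for some $j$;
\item for each path rule, if $p\rightarrow_cq$, then some path in $\F$ from $\pi(p)$ to $\pi(q)$ has all its steps in $\rightarrow_a$ or $\rightarrow_b$.
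\end{enumerate}
\end{lemma}

\begin{proof}
For each covering rule, (S1) and Lemma \ref{lem:K} give a finitary operator $\Gamma$ such that $\Gamma(A_a\oplus A_{a'})$ contains $\prod_jA_{b_j}$ and is disjoint from $\prod_j\cmp{A_{b_j}}$.

For each path rule, call a path in $\F$ an \emph{$ab$-path} if its steps lie in $\rightarrow_a$ or $\rightarrow_b$. Let $U$ be the set of $r\in\F$ from which some $ab$-path leads to a true point. By \eqref{eq:cofinal}, any $r'$ with $(r')^+_a\subseteq A_a$ has an $\rightarrow_a$ step to a true point. So $r\in U$ if and only if $r$ equals such an $r'$ or has an $ab$-path to one. Therefore $U$ contains all true points, and $U\leq_eA_a$. By symmetry $U\leq_eA_b$. By (S2), $U=\Delta(A_c)$ for a finitary operator $\Delta$.

Let $\F'$ consist of the triples $p=(F,r,G)$, where $r\in\F$ and $F=(F_a)_{a\in P}$, $G=(G_a)_{a\in P}$ are families of finite sets, such that:
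\begin{enumerate}
\item[(i)] $F_a\subseteq r^-_a$ and $r^+_a\subseteq G_a$ for all $a$;
\item[(ii)] for each covering rule, with its operator $\Gamma$, we have $\prod_jr^+_{b_j}\subseteq\Gamma(G_a\oplus G_{a'})$, and each $\vec m\in\Gamma(F_a\oplus F_{a'})$ has $m_j\in r^-_{b_j}$ for some $j$;
\item[(iii)] for each path rule, with its operator $\Delta$, we have $r\in\Delta(G_c)$, and each element of $\Delta(F_c)$ lies in $\F$ and has an $ab$-path to $r$.
\end{enumerate}
These conditions are c.e., because the operators are finitary. Put $p^-_a=F_a$, $p^+_a=G_a$ and $\pi(p)=r$.

To check \eqref{eq:cofinal} for $\F'$, let finite sets $F_a\subseteq A_a$ be given. Each of the finitely many tuples $\vec m\in\Gamma(F_a\oplus F_{a'})$ has a coordinate $m_j\in A_{b_j}$. Each of the finitely many elements of $\Delta(F_c)\subseteq U$ has an $ab$-path to a true point. Use \eqref{eq:cofinal} in $\F$ to choose a true $r$ whose sets $r^-_a$ contain the $F_a$, the chosen coordinates, and the upper sets of the endpoints of the chosen paths. Each of these paths then extends to $r$, so all conditions on $F$ hold. Since $r$ is true, we have $\prod_jr^+_{b_j}\subseteq\Gamma(A_a\oplus A_{a'})$ and $r\in\Delta(A_c)$ for the respective rules. So the conditions on $G$ hold for large enough finite $G_a\subseteq A_a$. Then $(F,r,G)$ is a true point of $\F'$.

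Property (1) is (i). Now let $p=(F,r,G)$ and $q=(F',r',G')$. Under the hypothesis of (2),
\[
\textstyle\prod_jr^+_{b_j}\subseteq\Gamma(G_a\oplus G_{a'})\subseteq\Gamma(F'_a\oplus F'_{a'}).
\]
By (ii) for $q$ and \eqref{eq:box}, we get $r\rightarrow_{b_j}r'$ for some $j$. Under the hypothesis of (3), $r\in\Delta(G_c)\subseteq\Delta(F'_c)$, and (iii) for $q$ gives the path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Let $\F_0$ be the frame of all families $p=(F_a)_{a\in P}$ of finite sets, with $p^-_a=p^+_a=F_a$. Apply Lemma \ref{lem:refine} repeatedly to obtain frames $\F_k$ and computable maps $\F_{k+1}\to\F_k$. No uniformity in $k$ is needed. On the disjoint union of the $\F_n$, let $p\rel{k}{a}q$ mean that $p$ and $q$ lie in frames of index at least $k$ and that their images in $\F_k$ are related by $\rightarrow_a$. Conditions (G0), (G1) and (G2) follow from the three parts of the lemma.

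For (G3), fix $k$ and let $\pi\colon\F_k\to\F_0$ be the composite map. The set
\[
E=\bigcup\{\pi(p)^+_{a_1}:p\in\F_k\text{ and }p^+_{a_0}\subseteq A_{a_0}\}
\]
is enumeration reducible to $A_{a_0}$, and it contains $A_{a_1}$ by \eqref{eq:cofinal}. By (S3) it is strictly larger than $A_{a_1}$. So some $p\in\F_k$ has $p^+_{a_0}\subseteq A_{a_0}$ and $\pi(p)^+_{a_1}\not\subseteq A_{a_1}$. Choose a true $q\in\F_k$ with $p^+_{a_0}\subseteq q^-_{a_0}$. Then $p\rel{k}{a_0}q$. Also $\pi(q)^-_{a_1}\subseteq q^+_{a_1}\subseteq A_{a_1}$, so $p\nrel{0}{a_1}q$.
\end{proof}

\subsection{Undecidability}

\begin{theorem}\label{thm:tiles}
From a tile set $\Theta$ one can compute a system $\mathcal{S}_\Theta$ with the following properties. If $\Theta$ tiles $\om^2$, then $\mathcal{S}_\Theta$ has an order model. If $\mathcal{S}_\Theta$ has a graded model, then $\Theta$ tiles $\om^2$.
\end{theorem}

The proof occupies Sections \ref{sec:system}--\ref{sec:grid}.

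\subsubsection{The system}\label{sec:system}

There are five \emph{sorts} $O,X_0,X_1,Y_0,Y_1$. Subscripts of sorts and labels are read modulo $2$. Each \emph{label} has a source sort and a target sort. The labels are
\begin{itemize}
\item $\alpha_s\colon O\to s$, for each sort $s\neq O$;
\item $u_i\colon X_i\to X_{i+1}$ and $v_j\colon Y_{j+1}\to Y_j$;
\item $\theta_{i,j}\colon X_i\to Y_j$, for each $\theta\in\Theta$;
\item one \emph{neutral} label $X_i\to X_{i'}$ and one neutral label $Y_i\to Y_{i'}$, for all $i,i'\in\{0,1\}$.
\end{itemize}
Let $\Lambda$ be the set of all labels, let $\beta$ be the set of labels with source other than $O$, and let $[s,s']$ be the set of labels $s\to s'$.

A triple of labels $\lambda\colon s\to s'$, $\mu\colon s'\to s''$, $\nu\colon s\to s''$ is \emph{legal} unless it has one of the forms
\begin{align*}
&(u_i,\ \theta'_{i+1,j},\ \theta_{i,j})\quad\text{with }(\theta,\theta')\notin H,\\
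&(\theta'_{i,j+1},\ v_j,\ \theta_{i,j})\quad\text{with }(\theta,\theta')\notin V.
\end{align*}
Triples whose sorts do not match in this way are not legal. A set $a\subseteq\Lambda$ is \emph{closed} if $\nu\in a$ whenever $\lambda,\mu\in a$ and $(\lambda,\mu,\nu)$ is legal. We write ${\rm cl}\{\lambda,\mu\}$ for the least closed set containing $\lambda$ and $\mu$.

The sets $\emptyset$, $\Lambda$ and $\beta$ are closed. So is every subset of a set $[s,s']$, because $[s,s]$ has at most one element. If $s,s',s''$ are distinct sorts and $a\subseteq[s,s']$, $b\subseteq[s',s'']$ are nonempty, then
\[
a\ast b=a\cup b\cup[s,s'']
\]
is closed as well.

The symbols of $\mathcal{S}_\Theta$ are the closed sets. The covering rules are all $(a,a';b_1,\dots,b_\ell)$ with $\ell\geq1$, distinct $b_j$, and $a\cap a'\subseteq b_1\cup\dots\cup b_\ell$. The path rules are $(a\ast b;a,b)$, where $(a,b)$ is one of
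\begin{equation}\label{eq:rules}
(\{\alpha_{X_0}\},[X_0,Y_0]),\qquad(\{u_i\},[X_{i+1},Y_j]),\qquad([X_i,Y_{j+1}],\{v_j\}).
\end{equation}
The goal is $(\{\alpha_{Y_0}\},\emptyset)$.

\subsubsection{From a tiling to an order model}

Let $f$ be a tiling of $\om^2$, and let $M$ be the chain $o<x_0<x_1<\dots<y_1<y_0$. Give $o,x_i,y_j$ the sorts $O,X_i,Y_j$. Label the increasing pairs as follows. A pair $(o,m)$ gets $\alpha_s$, where $s$ is the sort of $m$. The pairs $(x_i,x_{i+1})$, $(y_{j+1},y_j)$ and $(x_i,y_j)$ get $u_i$, $v_j$ and $f(i,j)_{i,j}$. Every other pair gets the neutral label that fits its sorts.

For $m<m'<m''$, the labels of $(m,m')$, $(m',m'')$ and $(m,m'')$ form a legal triple, because $f$ is a tiling. So for each closed $a$, the diagonal together with the pairs labelled in $a$ is a partial order $R_a$. Conditions (O1) and (O3) are immediate. For (O2), a pair $(o,y_j)$ factors through $x_0$, and a pair $(x_i,y_j)$ factors both through $x_{i+1}$ and through $y_{j+1}$.

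\subsubsection{The first triangle in a graded model}

From now on fix a graded model of $\mathcal{S}_\Theta$. We write $\rel{k}{\lambda}$ for $\rel{k}{\{\lambda\}}$, and we use (G0) without comment. The covering rules give the following.
\begin{enumerate}
\item[(R1)] If $p\rel{k+1}{a}q$, $p\rel{k+1}{a'}q$ and $a\cap a'\subseteq b$, then $p\rel{k}{b}q$. Here $a=a'$ is allowed.
\item[(R2)] If $p\rel{k+1}{a}q$ and $a\neq\emptyset$, then $p\rel{k}{\lambda}q$ for some $\lambda\in a$.
\item[(R3)] If $p\rel{k+2}{\lambda}q\rel{k+2}{\mu}r$, then $p\rel{k}{\nu}r$ for some $\nu\in{\rm cl}\{\lambda,\mu\}$.
\end{enumerate}
For (R3), use (R1) to put both steps in ${\rm cl}\{\lambda,\mu\}$ at level $k+1$, compose them, and apply (R2).

\begin{lemma}\label{lem:triangle}
Put $a=\{\alpha_{X_0}\}$, $b=[X_0,Y_0]$ and $d=\{\alpha_{Y_0}\}$. For every $k\geq3$ there are $p,q,r$ such that $p\rel{k}{d}r$, $p\nrel{2}{\emptyset}r$, and either $p\rel{k}{a}q\rel{k}{b}r$ or $p\rel{k}{b}q\rel{k}{a}r$.
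\end{lemma}

\begin{proof}
Let $c=a\ast b=a\cup b\cup d$. By (G3), some pair lies in $\rel{k+4}{d}$ and not in $\rel{0}{\emptyset}$. By (R1) and (G2) it is joined by a path $r_0,\dots,r_n$ with steps in $\rel{k+2}{a}$ or $\rel{k+2}{b}$. Then $r_i\rel{k+1}{c}r_j$ whenever $i<j$.

Call the interval $[i,j]$ \emph{simple} if $r_i\rel{k}{a}r_j$ or $r_i\rel{k}{b}r_j$, and \emph{composite} if $r_i\rel{k}{d}r_j$. By (G1), every interval is simple or composite. Single steps are simple. Call a composite interval \emph{essential} if $r_i\nrel{0}{\emptyset}r_j$. By (R1), an essential interval is not simple.

The interval $[0,n]$ is essential. Let $[i,j]$ be a shortest essential interval. Whenever $i<m<j$, one of $[i,m]$ and $[m,j]$ is simple. Otherwise both would be composite and inessential, and so $r_i\rel{0}{\emptyset}r_j$. Let $m\leq j$ be largest with $[i,m]$ simple. Then $i<m<j$.

If $[m,j]$ is simple, take $(p,q,r)=(r_i,r_m,r_j)$. If not, then $m+1<j$. The interval $[i,m+1]$ is not simple, so it is composite, and $[m+1,j]$ is simple. Say $r_{m+1}\rel{k}{e}r_j$ with $e\in\{a,b\}$. If $r_i\rel{2}{\emptyset}r_{m+1}$, then (R1) and transitivity give $r_i\rel{1}{e}r_j$. Together with $r_i\rel{1}{d}r_j$ this gives $r_i\rel{0}{\emptyset}r_j$, which is false. So $r_i\nrel{2}{\emptyset}r_{m+1}$, and we take $(p,q,r)=(r_i,r_m,r_{m+1})$.

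In both cases an interval that is not simple has been split into two simple ones. By transitivity, one of them lies in $\rel{k}{a}$ and the other in $\rel{k}{b}$.
\end{proof}

\subsubsection{From a graded model to a tiling}\label{sec:grid}

Fix $n$ and put $N=10n+5$. We will tile $\{0,\dots,n\}^2$.

Apply Lemma \ref{lem:triangle} with $k=N+4$. Reversing all the relations of a graded model gives a graded model, so we may assume that the first alternative holds. Call the three points $o,x_0,y_0$. By (R1) we have $o\nrel{3}{\beta}y_0$. Now discard the lowest three levels and renumber the rest from $0$. This preserves (G0)--(G2), and (G3) will not be needed again. We obtain
\[
o\rel{N+1}{\alpha_{X_0}}x_0,\qquad o\rel{N+1}{\alpha_{Y_0}}y_0,\qquad x_0\rel{N}{\beta}y_0,\qquad o\nrel{0}{\beta}y_0.
\]

Call a point $r$ \emph{$k$-inner} if $o\rel{k}{\Lambda}r$, and either $r=y_0$ or $r\rel{k}{\beta}y_0$. Such a point satisfies $o\nrel{0}{\beta}r$. If $r$ is $4$-inner, then $o\rel{3}{\lambda}r$ for some label $\lambda$, by (R2). By (R1) and $o\nrel{0}{\beta}r$, this label is not in $\beta$, and it is the only label with $o\rel{1}{\lambda}r$. So $\lambda=\alpha_s$ for a unique $s$, which we call the \emph{sort of $r$}. The points $x_0$ and $y_0$ are $N$-inner, of sorts $X_0$ and $Y_0$.

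\begin{claim}\label{cl:sort}
Let $r,r'$ be $4$-inner points of different sorts $s,s'$. If $r\rel{3}{\lambda}r'$ with $\lambda\in\beta$, then $\lambda\in[s,s']$. Moreover, at most one label $\lambda$ satisfies $r\rel{2}{\lambda}r'$.
\end{claim}

\begin{proof}
Apply (R3) to $o,r,r'$. It gives $\alpha_{s'}\in{\rm cl}\{\alpha_s,\lambda\}$. This closure is $\{\alpha_s,\lambda\}$ if the source of $\lambda$ is not $s$, and it is $\{\alpha_s,\lambda,\alpha_t\}$ if $\lambda\in[s,t]$. Hence $\lambda\in[s,s']$.

If two labels held of $(r,r')$ at level $2$, then (R1) would give $r\rel{1}{\alpha_s}r'$, and so $o\rel{1}{\alpha_s}r'$. This is impossible because $r'$ has sort $s'$.
\end{proof}

\begin{claim}\label{cl:split}
Let $k\geq4$, and let $(a,b)$ be a pair of the second or third kind in \eqref{eq:rules}, with $a\subseteq[s,s']$ and $b\subseteq[s',s'']$. Suppose that $r,r'$ are $(k+5)$-inner points of sorts $s,s''$ and that $r\rel{k+5}{\beta}r'$. Then there is a $k$-inner point $m$ of sort $s'$ such that $r\rel{k}{\beta}m\rel{k}{\beta}r'$, and $r\rel{k}{\lambda}m\rel{k}{\mu}r'$ for some $\lambda\in a$ and $\mu\in b$.
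\end{claim}

\begin{proof}
Let $c=a\ast b$, which is a subset of $\beta$. By (R2) and Claim \ref{cl:sort}, the pair $(r,r')$ has a label in $[s,s'']$ at level $k+4$. So $r\rel{k+3}{c}r'$, and (G2) gives a path from $r$ to $r'$ with steps in $\rel{k+2}{a}$ or $\rel{k+2}{b}$. At level $k+1$, each step lies in the relations for $c$, $\beta$ and $\Lambda$, and has a label in $a\cup b$. In particular, all points of the path are $(k+1)$-inner.

By Claim \ref{cl:sort}, the sort can change along the path only from $s$ to $s'$ or from $s'$ to $s''$. So some interior point $m$ has sort $s'$. Since $r\rel{k+1}{c}m$, the pair $(r,m)$ has a label in $c$ at level $k$. By Claim \ref{cl:sort} this label lies in $c\cap[s,s']=a$. In the same way, $(m,r')$ has a label in $b$ at level $k$.
\end{proof}

For $i=0,\dots,n-1$ in turn, apply Claim \ref{cl:split} twice. First apply it to $(x_i,y_i)$ and the pair $(\{u_i\},[X_{i+1},Y_i])$, and call the new point $x_{i+1}$. Then apply it to $(x_{i+1},y_i)$ and the pair $([X_{i+1},Y_{i+1}],\{v_i\})$, and call the new point $y_{i+1}$. Each of these $2n$ applications costs five levels. We obtain $5$-inner points $x_i$ and $y_j$, of sorts $X_i$ and $Y_j$, with
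\[
x_0\rel{5}{\beta}\cdots\rel{5}{\beta}x_n\rel{5}{\beta}y_n\rel{5}{\beta}\cdots\rel{5}{\beta}y_0,\qquad x_i\rel{5}{u_i}x_{i+1},\qquad y_{j+1}\rel{5}{v_j}y_j.
\]

For all $i,j\leq n$ we have $x_i\rel{5}{\beta}y_j$. By (R2) and Claim \ref{cl:sort}, there is a tile $f(i,j)$ such that $(x_i,y_j)$ has the label $f(i,j)_{i,j}$ at level $4$, and this pair has no other label at level $2$.

Let $i<n$ and $\theta'=f(i+1,j)$. By (R3) for $x_i,x_{i+1},y_j$, the label $f(i,j)_{i,j}$ belongs to
\[
{\rm cl}\{u_i,\theta'_{i+1,j}\}=\{u_i,\theta'_{i+1,j}\}\cup\{\theta_{i,j}:(\theta,\theta')\in H\}.
\]
So $(f(i,j),f(i+1,j))\in H$. Now let $j<n$ and $\theta'=f(i,j+1)$. By (R3) for $x_i,y_{j+1},y_j$, the label $f(i,j)_{i,j}$ belongs to
\[
{\rm cl}\{\theta'_{i,j+1},v_j\}=\{\theta'_{i,j+1},v_j\}\cup\{\theta_{i,j}:(\theta,\theta')\in V\}.
\]
So $(f(i,j),f(i,j+1))\in V$. Thus $\Theta$ tiles every square, and hence $\om^2$. This proves Theorem \ref{thm:tiles}. \qed

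\subsubsection{Conclusion}

\begin{theorem}\label{thm:main}
The set of sentences $\forall\dg{d}_1\dots\forall\dg{d}_n\exists\dg{x}\exists\dg{y}\,\psi$, with $\psi$ quantifier-free, that are true in $(\De,\leq,\vee)$ is undecidable.
\end{theorem}

\begin{proof}
The statement ``$\mathcal{S}_\Theta$ has no solution'' is a sentence of this form, and it can be computed from $\Theta$. By Theorems \ref{thm:realize}, \ref{thm:graded} and \ref{thm:tiles}, it is true exactly when $\Theta$ does not tile $\om^2$. Now apply Fact \ref{fact:berger}.
\end{proof}

\section{Proofs for Section \ref{sec:further}}\label{sec:proofs2}

\subsection{Jump ideals}

\begin{cor}\label{cor:ideal}
Theorem \ref{thm:main} holds with $\De$ replaced by any nonempty ideal closed under the jump.
\end{cor}

\begin{proof}
Such an ideal $\mathcal{I}$ contains the degree of every set that is arithmetical in a set of degree in $\mathcal{I}$. Suppose that $\Theta$ tiles $\om^2$. Then the tiling and the generic point in Theorem \ref{thm:realize} can be chosen arithmetical, so $\mathcal{S}_\Theta$ has a solution in $\mathcal{I}$. Universal formulas pass from $\De$ to $\mathcal{I}$.

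Conversely, a solution in the sense of $\mathcal{I}$ is a solution in $\De$. For (S2), this holds because $\mathcal{I}$ is closed downward. For (S1), make the least possible choice at each stage in the proof of Lemma \ref{lem:K}. The sets $X$ and $Y$ that witness a failure of $\K$ are then arithmetical in $Z\oplus B_1\oplus\dots\oplus B_\ell$.
\end{proof}

\subsection{The skip and $G_\delta$-topology}

\begin{theorem}\label{thm:skip}
For enumeration degrees $\dg{a}$ and $\dg{y}$, we have $\dg{a}^\diamond\leq\dg{y}$ if and only if $(\ast)$ holds for all $\dg{b},\dg{c},\dg{g},\dg{h}$.
\end{theorem}

\begin{proof}
For the forward direction, assume the hypothesis of $(\ast)$, and take nonempty sets $A,B,C,E$ in the degrees $\dg{a},\dg{b},\dg{c},\dg{h}$. We show that $C\leq_eA^\diamond\oplus E$. The two reductions used are the standard ones from \cite{Kal}.

Let $W$ be a c.e.\ set given by Lemma \ref{lem:K} for $\K(\dg{b},\dg{c})$. If $n\in C$, then $\{m:(m,n)\in W\}$ contains $B$, and it does so properly because $B$ is not c.e. Hence
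\[
C=\{n:(\exists m\notin B)\ (m,n)\in W\}\leq_e\cmp{B}.
\]
Next, $\K(\dg{g},\dg{h})$ and $\dg{b}\leq\dg{a}\vee\dg{g}$ imply $\K(\dg{a};\dg{b},\dg{h})$. Let $W'\leq_eA$ be given by Lemma \ref{lem:K} for this relation. If $m\notin B$, then $\{n:(m,n)\in W'\}$ is a subset of $E$, and it is a proper subset because $E\not\leq_eA$. Hence
\[
\cmp{B}=\{m:(\exists n\in E)\ (m,n)\notin W'\}\leq_eE\oplus A^\diamond.
\]

For the converse, assume that $(\ast)$ always holds. Fix $Y\in\dg{y}$, and choose $A\in\dg{a}$ with $\cmp{A}\in\dg{a}^\diamond$. We must show that $\cmp{A}\leq_eY$.

For a real $t$, put $L(t)=\{q\in\mathbb{Q}:q<t\}$ and $R(t)=\{q\in\mathbb{Q}:q>t\}$. The degrees of these two sets satisfy $\K$, with witness $\{(q,q'):q<q'\}$. For $G\subseteq\om$, define
\[
\gamma(G)=\sum_{n\in G}4^{-n},\qquad\delta(G)=\gamma(G)+\gamma(G\cap A).
\]
The $n$-th base-$4$ digit of $\delta(G)$ is $0$ if $n\notin G$, is $1$ if $n\in G\setminus A$, and is $2$ if $n\in G\cap A$. The digits after the $n$-th contribute at most $\frac23\cdot4^{-n}$. Consequently both $\gamma$ and $\delta$ are strictly increasing for the lexicographic order, and each of $\gamma(G)$ and $\delta(G)$ computes $G$.

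From now on, generic means $2$-generic relative to $A\oplus Y$. Fix a generic $G$. Since $G$ is infinite, a rational $q$ is in $L(\delta(G))$ if and only if there are finite sets $F$ and $F'\subseteq F\cap A$ with $\gamma(F)<\gamma(G)$ and $q<\gamma(F)+\gamma(F')$. So
\[
L(\delta(G))\leq_eA\oplus L(\gamma(G)).
\]
Neither $L(\delta(G))$ nor $R(\gamma(G))$ is enumeration reducible to $A$, because the Turing jump of $A$ does not compute $G$. We may therefore apply $(\ast)$ with $\dg{b},\dg{c},\dg{g},\dg{h}$ the degrees of $L(\delta(G))$, $R(\delta(G))$, $L(\gamma(G))$ and $R(\gamma(G))$. It gives an operator $\Gamma$ with
\[
R(\delta(G))=\Gamma(Y\oplus G\oplus\cmp{G}).
\]
By Fact \ref{fact:generic}, this equation holds for all generic extensions of some $\sigma\prec G$.

Let $q_0$ be the rational number $\delta(\{i:\sigma(i)=1\})$. For $n\geq|\sigma|$, put $\sigma_n=\sigma0^{n-|\sigma|}1$. For every $G'\succ\sigma_n$, the description of the digits shows that
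\[
n\notin A\iff\delta(G')<q_0+2\cdot4^{-n}.
\]
Every string has a generic extension. So for $n\geq|\sigma|$, we have $n\notin A$ if and only if some finite binary string $\tau\succeq\sigma_n$ satisfies
\[
q_0+2\cdot4^{-n}\in\Gamma\big(Y\oplus\tau^{-1}(1)\oplus\tau^{-1}(0)\big).
\]
Therefore $\cmp{A}\leq_eY$.
\end{proof}

\begin{cor}\label{cor:cototal}
A degree $\dg{a}$ is the degree of a point in a computably $G_\delta$ cb$_0$ space if and only if $\dg{a}\leq\dg{y}$ for every $\dg{y}$ such that $(\ast)$ holds for all $\dg{b},\dg{c},\dg{g},\dg{h}$.
\end{cor}

\begin{proof}
The degrees of points in computably $G_\delta$ cb$_0$ spaces are exactly the cototal degrees \cite{KNP}, and $\dg{a}$ is cototal if and only if $\dg{a}\leq\dg{a}^\diamond$ \cite{AGK}. Apply Theorem \ref{thm:skip}.
\end{proof}

\section{Open Questions}

\subsubsection*{Major Questions}

When the join is eliminated from $\K$, the formula gains a quantifier block. So our coding does not reach the following problem.

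\begin{question}
Is the $\forall\exists$-theory of the partial order $(\De,\leq)$ decidable?
\end{question}

The degrees that we construct are arithmetical, but they need not be $\Sigma^0_2$.

\begin{question}
Is the $\forall\exists$-theory of the upper semilattice of $\Sigma^0_2$ enumeration degrees undecidable?
\end{question}

\subsubsection*{Minor Questions}

The two-quantifier semilattice theory is decidable for the degrees of points in Cantor space, and undecidable for the degrees of points in arbitrary cb$_0$ spaces. One can ask about the classes in between.

\begin{question}
Is this theory decidable for the continuous degrees, or for the cototal degrees?
\end{question}

\end{document}
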